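\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\np}{\mathsf{NP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\partition}{\textsc{3-Partition}}
\newcommand{\family}{\textsc{Family Scheduling}}

\begin{document}

\title{Family Scheduling is Hard, Even with Unit Setups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{family scheduling}, one machine processes jobs that are grouped into families, and it needs a setup whenever it turns to a different family. The setup time depends only on the family about to start, and the goal is to minimize the sum of the completion times. The complexity of this problem, $1|s_f|\sum C_j$, and of its weighted version was left open by Monma and Potts in 1989. We prove that both are strongly $\np$-complete. Hardness holds even when every setup takes one unit of time and every job has length $1$, $2$, or $3$. For these instances we also rule out a fully polynomial-time approximation scheme, and even an additive error of $n^{1-\varepsilon}$ on $n$ jobs, unless $\mathsf{P}=\np$. The reduction extends to batch availability and to any fixed number of machines. It also shows that the minimum latency problem is strongly $\np$-hard on trees of depth two.
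\end{abstract}

\section{Introduction}

A machine that makes several kinds of products must usually be cleaned or retooled between one kind and the next. Long production runs save setups, but they keep short jobs of other kinds waiting. Family scheduling is the basic model of this trade-off, and it has a large literature \cite{pk,anck}.

Monma and Potts \cite{mp} showed that total completion time can be minimized in polynomial time when the number of families is fixed. Their work left open the case in which this number is part of the input, and the surveys \cite{pk,anck} record it as open. To our knowledge, not even weak $\np$-hardness has been shown, with or without job weights. Here we settle the question.

\paragraph{The family scheduling problem.}
Each job has a length and belongs to a family, and each family has a setup time. The machine runs a sequence of \emph{batches}. A batch consists of the setup of one family followed by some jobs of that family. A family may be divided into any number of batches, and each of them pays for its own setup. There are no release dates, deadlines, or precedence constraints. Section~\ref{sec:rules} has the formal definitions.

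\paragraph{Our results.}
Minimizing total completion time is $\np$-hard even with unit setup times and job lengths in $\{1,2,3\}$ (Theorem~\ref{thm:main}). Such an instance is just a list of how many jobs of each length every family contains. It remains $\np$-hard to come within an additive $n^{1-\varepsilon}$ of the optimum. We also obtain strong $\np$-hardness for:
\begin{itemize}
\item total weighted completion time, with unit setups and at most two jobs per family;
\item the minimum latency problem on trees of depth two;
\item the model in which a job is complete only when its whole batch is;
\item any fixed number of identical machines.
\end{itemize}

In outline, the reduction resembles the proof by Demaine, Hohenberger, and Liben-Nowell that Tetris is hard \cite{tetris}. Tetris also offers only a constant number of piece types. Their idea is to spell out each number $a_i$ of a \partition{} instance in unary, as an \emph{initiator} followed by $a_i$ copies of a \emph{filler}. They then arrange the rest of the instance so that these separate pieces must all end up in one \emph{bucket}, and every bucket must be filled exactly. We do something similar with jobs, and borrow their terms.

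The obstacle is that a schedule has no walls or deadlines from which to build buckets. We build them from the objective instead. An optimal schedule sorts its batches by \emph{density}, the number of jobs per unit of time, and our buckets are particular values of the density. There is one family for each number $a_i$ and each bucket $j$. If its initiator runs separately, then the batch containing its $a_i$ fillers drops to the density of bucket~$j$. The delay that batches cause one another is a convex quadratic function of these choices. By adjusting the sizes of the initiators we complete the square, so that the cost measures how far the buckets are from being exactly full.

\paragraph{Related work: family scheduling.}
The dynamic program of \cite{mp} and its refinement by Ghosh \cite{ghosh} take time exponential in the number of families. Mason and Anderson \cite{ma} give dominance rules and a branch-and-bound algorithm, and Divakaran and Saks \cite{ds} give a $2$-approximation. If families may not be divided, Smith's rule \cite{smith} solves the problem. Hardness was known for several other versions: when a setup time also depends on the preceding family (see \cite{ghosh,pk}), when the number of machines is part of the input \cite{webster}, and when the objective is maximum lateness \cite{bd,cny}.

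\paragraph{Related work: latency and quadratic objectives.}
The closest hardness result that we know is due to Sitters \cite{sitters02}, who reduced \partition{} to minimum latency on edge-weighted trees. His trees have unbounded depth, whereas family scheduling corresponds to depth two (Section~\ref{sec:latency}). Trees of diameter three admit a polynomial-time algorithm \cite{blum}. Sitters also gave a polynomial-time approximation scheme for trees \cite{sitters21}, so constant-factor hardness is not to be expected here.

The quadratic view of Smith's rule is well established. It underlies the hardness of weighted completion time on two machines \cite{bcs} and Skutella's convex relaxations \cite{skutella}. The form that we use, the integral of a square, appears in the work of Cole, Correa, Gkatzelis, Mirrokni, and Olver \cite{cole}.

\section{Rules of Family Scheduling}
\label{sec:rules}

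\paragraph{Jobs and batches.}
An instance has $n$ jobs with non-negative integer lengths, partitioned into families. Family $f$ has a positive integer setup time $s_f$. A \emph{batch} $b$ is a nonempty sequence of jobs from one family. Its \emph{duration} $P(b)$ is the setup time plus the total length of its jobs. Its \emph{size} $W(b)$ is the number of its jobs, and its \emph{density} is $W(b)/P(b)$.

\paragraph{Schedules.}
A \emph{schedule} is a sequence of batches containing each job exactly once. The batches run consecutively from time $0$, each beginning with its setup. A job is complete as soon as it has been processed, and the \emph{cost} of a schedule is the sum of the completion times. We allow adjacent batches to belong to the same family. This does not change the minimum cost $\opt$, since such batches can be merged.

\paragraph{The scheduling problem.}
The decision problem \family{} is the following.
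\begin{description}
\item[Given:] An instance, with its jobs listed individually, and an integer $K$.
\item[Output:] Is $\opt\le K$?
\end{description}
A schedule is a certificate, so this problem is in $\np$. The same holds for all the variants considered below.

The \emph{internal cost} of a batch is the sum of the completion times of its jobs, measured from the start of its setup. It is smallest when the jobs run in order of non-decreasing length. The best order of the batches is given by Smith's rule \cite{smith}.

\begin{lemma}\label{lem:smith}
For a fixed collection of batches, every order of non-increasing density has minimum cost. That cost is the sum of the internal costs plus
\[
\sum_{\{b,b'\}}\min\bigl(P(b)W(b'),\,P(b')W(b)\bigr),
\]
where the sum is over unordered pairs of distinct batches.
\end{lemma}
\begin{proof}
If $b$ precedes $b'$, it delays each job of $b'$ by $P(b)$, so the pair contributes $P(b)W(b')$. This is the smaller of the two products whenever $b$ is at least as dense as $b'$.
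\end{proof}

\begin{lemma}\label{lem:shift}
Adding $1$ to every job length adds $n(n+1)/2$ to the cost of every schedule.
\end{lemma}
\begin{proof}
The $k$th job to finish is delayed by exactly $k$.
\end{proof}

We may therefore work with lengths $\{0,1,2\}$ in place of $\{1,2,3\}$.

\section{The Reduction}
\label{sec:reduction}

We start from \partition{} with distinct numbers.
\begin{description}
\item[Given:] Positive integers $a_1>a_2>\cdots>a_{3m}$ and $T$, with $T/4<a_i<T/2$ and $\sum_i a_i=mT$.
\item[Output:] Can the numbers be divided into $m$ sets, each of sum $T$?
\end{description}

\begin{theorem}[Hulett, Will, and Woeginger \cite{hww}]\label{thm:partition}
\partition{} is strongly $\np$-complete even when the numbers are pairwise distinct.
\end{theorem}

Fix such an instance $\mathcal P$, written in unary. Since $a_1\ge3$, we have $T\ge7$ and hence $a_i\ge2$ for all $i$. Let
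\[
F=\{1,\dots,3m\}\times\{1,\dots,m\}.
\]
The pair $f=(i,j)$ stands for putting $a_i$ into bucket $j$, and we write $a_f=a_i$. Set
\[
A=\sum_{f\in F}a_f=m^2T,\qquad \delta=\frac1{m^2T^4},\qquad M=\frac{16A^4}{\delta}.
\]
Let $X$ be a positive multiple of $M^2$. We take $X=M^2$ everywhere except in Section~\ref{sec:approx}, but the analysis holds for every such $X$.

\paragraph{The buckets.}
Bucket $j$ is located at the point $\tau_j=\frac12+j\delta$ on the axis of densities. Put $u_0=0$ and $u_i=1/a_i$. Because the $a_i$ are distinct integers below $T/2$, we have $u_i-u_{i-1}>4/T^2$ for $1\le i\le3m$. The following table defines three kinds of intervals and a \emph{target} function $g$, which is zero outside them.
\[
\begin{array}{lll}
\text{interval}&\text{range}&\text{value of }g\\\hline
U_j=[\tau_j,\ \tau_{j+1}) & 1\le j<m & jT\\[2pt]
G_i=[\tau_m+u_{i-1},\ \tau_1+u_i) & 1\le i\le 3m & a_i+\sum_{k>i}a_k\\[2pt]
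Z_i=[\tau_1+u_i,\ \tau_m+u_i) & 1\le i\le 3m & a_i/2+\sum_{k>i}a_k
\end{array}
\]
From left to right the intervals are $U_1,\dots,U_{m-1},G_1,Z_1,\dots,G_{3m},Z_{3m}$. Their lengths satisfy
\begin{equation}\label{eq:lengths}
|U_j|=\delta,\qquad |Z_i|=(m-1)\delta,\qquad |G_i|>4/T^2-m\delta>3/T^2 .
\end{equation}

For $f=(i,j)$, let $I_f=[\tau_j,\tau_j+u_i)$. For $S\subseteq F$, define the \emph{profile} $D_S$ and the \emph{error} $E(S)$ by
\[
D_S=\sum_{f\in S}a_f\one_{I_f},\qquad
E(S)=\int_0^\infty\bigl(D_S(r)-g(r)\bigr)^2\,dr .
\]
We will see that the solutions of $\mathcal P$ correspond to the sets whose error is
\[
E^*=(m-1)\delta\sum_{i=1}^{3m}a_i^2/4 .
\]

\paragraph{The prices.}
Let $H=\sum_{(i,j)\in F}a_i\one_{[0,\,\tau_j+u_i)}$. For $f\in F$, define
\begin{equation}\label{eq:price}
\lambda_f=a_f\int_{I_f}\bigl(H(r)-g(r)\bigr)\,dr-\frac{a_f}{2},
\qquad
y_f=\left\lfloor\frac{\lambda_fX}{M}\right\rfloor .
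\end{equation}
The \emph{price} $\lambda_f$ is the linear term that will complete the square. Both $H$ and $g$ take values in $[0,A]$, and $a_f|I_f|=1$. Hence $|\lambda_f|\le A+a_f/2\le3A/2$, and
\begin{equation}\label{eq:y}
|y_f|\le 2AX/M\le X/2 .
\end{equation}

\paragraph{The jobs.}
In the instance $\mathcal I(\mathcal P)$, every setup time is $1$. There are three kinds of families.
\begin{description}
\item[Number families:] There is one for each $f=(i,j)\in F$. It consists of
\begin{itemize}
\item an \emph{initiator} of $X-y_f$ jobs of length $0$, and
\item $a_i$ copies of a \emph{filler}, which has $2j\delta X$ jobs of length $1$ and $(\frac12-j\delta)X$ jobs of length~$2$.
\end{itemize}
\item[Barrier:] There are $B=MX$ families, each with two jobs of length $0$.
\item[Tail:] There are $R=B(X-2)$ families, each with one job of length $2$.
\end{description}
All these counts are positive integers, because $X$ is an even multiple of $1/\delta$ and $m\delta<1/2$. Jobs and batches of number families are called \emph{number jobs} and \emph{number batches}.

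\begin{fact}\label{fact:sizes}
The fillers of family $f=(i,j)$ together have $a_f\tau_jX$ jobs and length $a_fX$. The whole family has at most $2a_fX$ jobs. Thus there are at most $2AX$ number jobs, and their total length is $AX$.
\end{fact}
\begin{proof}
One filler has $\tau_jX\le X$ jobs and length $X$. By \eqref{eq:y}, the initiator has at most $3X/2\le a_fX$ jobs.
\end{proof}

\paragraph{The budget.}
For $S\subseteq F$, the \emph{standard schedule} for $S$ is defined as follows. Each family $f\in S$ is \emph{split} into two batches, one holding its initiator and one holding all its fillers. Every other family forms one batch. Jobs within a batch run shortest first, and batches run in order of non-increasing density. Write $\cost(S)$ for the cost of this schedule, and set
\[
K_0=\cost(\emptyset)-\tfrac12X^2\bigl(E(\emptyset)-E^*\bigr),
\qquad
K=\bigl\lfloor K_0+\delta X^2/8\bigr\rfloor .
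\]

\begin{theorem}\label{thm:poly}
The instance $\mathcal I(\mathcal P)$ has $n\le2MX^2$ jobs. It and the budget $K$ can be computed in time polynomial in $m$, $T$, and $X$.
\end{theorem}
\begin{proof}
The barrier and tail have $2B+R=MX^2$ jobs, and there are at most $2AX\le MX^2$ others. All the integrals involve step functions with polynomially many rational breakpoints, so they can be evaluated exactly. Computing $\cost(\emptyset)$ requires only sorting and summing.
\end{proof}

\section{Completeness}
\label{sec:completeness}

We first express the cost of a standard schedule through its error. The \emph{main batch} of a number family is the batch that holds its fillers. For $f=(i,j)$, its duration is about $a_fX$ and its density is about
\[
\rho_f=\begin{cases}\tau_j&\text{if }f\in S,\\ \tau_j+u_i&\text{if }f\notin S.\end{cases}
\]
By Lemma~\ref{lem:smith}, the pairs of main batches therefore contribute about $X^2\Phi(S)$ to the cost, where
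\[
\Phi(S)=\sum_{\{f,f'\}}a_fa_{f'}\min(\rho_f,\rho_{f'})
\]
and the sum is over unordered pairs of distinct elements of $F$.

\begin{lemma}\label{lem:square}
The quantity $\Phi(S)+\sum_{f\in S}\lambda_f-\frac12E(S)$ does not depend on $S$.
\end{lemma}
\begin{proof}
We have $\sum_f a_f\one_{[0,\rho_f)}=H-D_S$. Squaring and integrating gives
\[
\int(H-D_S)^2=2\Phi(S)+\sum_{f\in F}a_f^2\rho_f .
\]
Adding $f$ to $S$ lowers $\rho_f$ by $1/a_f$. So, with ``const'' denoting terms independent of $S$,
\[
\Phi(S)=\tfrac12\int(H-D_S)^2+\tfrac12\sum_{f\in S}a_f+\text{const}.
\]
Writing $H-D_S=(H-g)-(D_S-g)$ and expanding, we get
\[
\tfrac12\int(H-D_S)^2=\tfrac12E(S)-\sum_{f\in S}a_f\int_{I_f}(H-g)+\text{const}.
\]
The lemma now follows from \eqref{eq:price}.
\end{proof}

The barrier and the tail charge the prices. Splitting $f$ lets its initiator run ahead of the barrier, which saves $B(X-y_f)$. It also puts one more setup ahead of $2B+R=BX$ jobs. The net charge is $By_f$, which is close to $\lambda_fX^2$. Appendix~\ref{app:cost} bounds the lower-order terms and proves the following.

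\begin{lemma}\label{lem:cost}
For every $S\subseteq F$,
\[
\Bigl|\cost(S)-K_0-\tfrac12X^2\bigl(E(S)-E^*\bigr)\Bigr|\le\delta X^2/8 .
\]
\end{lemma}

Call $S$ an \emph{assignment} if it contains exactly one pair $(i,j)$ for each $i$. The \emph{load} of bucket $j$ is $\ell_j=\sum_{i:(i,j)\in S}a_i$.

\begin{lemma}\label{lem:assignment}
If $S$ is an assignment, then
\[
E(S)=E^*+\delta\sum_{j=1}^{m-1}(\ell_1+\cdots+\ell_j-jT)^2 .
\]
\end{lemma}
\begin{proof}
On $U_j$, the profile $D_S$ equals $\ell_1+\cdots+\ell_j$. On $G_i$, it equals $\sum_{k\ge i}a_k$, which is the target. On $Z_i$, it takes only the values $\sum_{k\ge i}a_k$ and $\sum_{k>i}a_k$, and both differ from the target by exactly $a_i/2$. Elsewhere $D_S=g=0$. Now integrate using \eqref{eq:lengths}.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $\mathcal P$ has a solution, then $\opt\le K$.
\end{theorem}
\begin{proof}
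A solution gives an assignment $S$ in which every load is $T$. Then $E(S)=E^*$ by Lemma~\ref{lem:assignment}, and $\cost(S)\le K_0+\delta X^2/8$ by Lemma~\ref{lem:cost}. The cost is an integer, so it is at most $K$.
\end{proof}

\section{Soundness}
\label{sec:soundness}

An arbitrary schedule may scatter the fillers of a number over many batches. We show that some optimal schedule keeps them together, and then that it can meet the budget only by solving~$\mathcal P$.

\subsection{Tidy Schedules}

A number batch is \emph{early} if its density exceeds $2$, and \emph{late} otherwise. A schedule is \emph{tidy} if
\begin{enumerate}
\item all zero-length jobs of each family lie in one batch,
\item the jobs within each batch run shortest first, and
\item the batches run in order of non-increasing density, in four groups:
\[
\text{early batches},\quad\text{barrier},\quad\text{late batches},\quad\text{tail}.
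\]
\end{enumerate}

\begin{lemma}\label{lem:tidy}
Some optimal schedule is tidy.
\end{lemma}
\begin{proof}
In an optimal schedule, move every zero-length job to the front of the first batch of its family, and delete any batch that becomes empty. No completion time increases. Then sort the jobs within each batch by length and the batches by density. Neither step increases the cost.

Each barrier family is now one batch of density $2$, and each tail batch has density $1/3$. Every batch has $P\le1+2W\le3W$, and so has density at least $1/3$. Ties can therefore be broken to give the four groups.
\end{proof}

\subsection{The Fillers Stay Together}

\begin{lemma}\label{lem:late}
In a tidy optimal schedule, no family has two late batches.
\end{lemma}
\begin{proof}
Otherwise, append the jobs of the second such batch to the first, and delete the second setup. The barrier is unaffected, and each of the $R$ tail jobs finishes one unit sooner. By Fact~\ref{fact:sizes}, at most $2AX$ number jobs are delayed, each by at most $AX$. Since $R\ge MX^2/2>2A^2X^2$, the cost decreases, a contradiction.
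\end{proof}

\begin{lemma}\label{lem:early}
In a tidy optimal schedule, every early batch consists exactly of the initiator of its family.
\end{lemma}
\begin{proof}
Let $b$ be an early batch. A batch without zero-length jobs has density below $1$. Hence $b$ contains a zero-length job, and by tidiness it contains the whole initiator. It follows that $b$ is the only early batch of its family. By Fact~\ref{fact:sizes}, the whole family as one batch would have density below $2$. So the family also has a late batch $b'$.

Suppose that $b$ contains a job of positive length, and move that job to the end of $b'$. Each of the $2B$ barrier jobs finishes at least one unit sooner, and only the moved job finishes later. Its new completion time is at most the total duration of the barrier and the number batches. The barrier takes time $B$, the number jobs take time $AX$, and their setups take time at most $2AX$. The cost thus decreases by at least
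\[
2B-(B+3AX)=(M-3A)X>0,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:standard}
$\opt=\min_{S\subseteq F}\cost(S)$.
\end{corollary}
\begin{proof}
Take a tidy optimal schedule. By Lemmas~\ref{lem:late} and~\ref{lem:early}, each number family either forms one batch or is split between its initiator and its fillers. The schedule is therefore standard.
\end{proof}

\subsection{The Buckets Must Be Full}

\begin{lemma}\label{lem:gap}
If $\mathcal P$ has no solution, then $E(S)\ge E^*+\delta$ for every $S\subseteq F$.
\end{lemma}
\begin{proof}
Suppose first that $S$ is an assignment. Its loads sum to $mT$ and are not all equal to $T$. So one of the integers $\ell_1+\cdots+\ell_j-jT$ with $j<m$ is nonzero, and Lemma~\ref{lem:assignment} gives the bound.

Otherwise, let $c_i$ be the number of pairs $(i,j)$ in $S$, and take the largest $i$ with $c_i\ne1$. Throughout $G_i$,
\[
D_S-g=\sum_{k\ge i}(c_k-1)a_k=(c_i-1)a_i ,
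\]
which is a nonzero integer. Hence $E(S)\ge|G_i|>3/T^2$. On the other hand, $\sum_i a_i^2\le mT^2/2$, so
\[
E^*+\delta\le\frac{m^2T^2\delta}{8}+\delta\le\frac1{8T^2}+\frac1{T^4}<\frac3{T^2}.
\qedhere
\]
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\mathcal P$ has no solution, then $\opt\ge K+\delta X^2/4$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:cost} and~\ref{lem:gap}, every $S$ satisfies
\[
\cost(S)\ge K_0+\delta X^2/2-\delta X^2/8\ge K+\delta X^2/4 .
\]
Now apply Corollary~\ref{cor:standard}.
\end{proof}

\begin{theorem}\label{thm:main}
\family{} is $\np$-complete even when all setup times are $1$ and all job lengths lie in $\{1,2,3\}$. In particular, $1|s_f|\sum C_j$ and $1|s_f|\sum w_jC_j$ are strongly $\np$-hard.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:partition}, \ref{thm:poly}, \ref{thm:complete}, and~\ref{thm:sound}, with $X=M^2$, prove hardness for lengths $\{0,1,2\}$. Lemma~\ref{lem:shift} transfers it to lengths $\{1,2,3\}$.
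\end{proof}

\section{Other Objectives and Inapproximability}

\subsection{Weighted Completion Time}

Suppose that jobs have weights and that we minimize the weighted sum of completion times. With one job per family, Smith's rule is optimal. Two jobs per family already make the problem hard.

\begin{theorem}
Minimizing total weighted completion time is strongly $\np$-hard with unit setups and at most two jobs per family.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:smith} holds with $W(b)$ equal to the total weight of $b$ and with weighted internal costs. In family $f=(i,j)$, replace the initiator by one job of length $0$ and weight $X-y_f$. Replace the fillers by one job of length $a_fX$ and weight $a_f\tau_jX$. Replace each barrier family by one job of length $0$ and weight $2$, and give the tail jobs weight $1$.

Every division of these families into batches is that of a standard schedule, so Corollary~\ref{cor:standard} holds. The durations and sizes of the batches are unchanged, and the total internal cost is still independent of $S$. These are the only properties of the batches used to prove Lemma~\ref{lem:cost}. Completeness and soundness follow, with $K$ computed from the new value of $\cost(\emptyset)$. All numbers are polynomially bounded.
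\end{proof}

\subsection{Minimum Latency}
\label{sec:latency}

In the \emph{minimum latency} problem on a rooted tree with non-negative edge lengths, we order the non-root vertices and visit them in that order, starting at the root. The latency of a vertex is the distance traveled up to its turn. The goal is to minimize the sum of the latencies.

\begin{theorem}
Minimum latency is strongly $\np$-hard on trees of depth two, and hence on trees of diameter at most four.
\end{theorem}
\begin{proof}
Replace the tail of $\mathcal I(\mathcal P)$ by a single family with setup time $3R$ and $R$ jobs of length $0$. In a tidy schedule this family is one batch of density $1/3$, and it comes last. It has the same total duration and size as the old tail. Sections~\ref{sec:completeness} and~\ref{sec:soundness} therefore apply, with $K$ recomputed. Now every family contains a job of length $0$.

For each family $f$, give the root a child at distance $s_f$, representing one zero-length job of $f$. Attach each other job $v$ of $f$ to this child by an edge whose length is the job length $p_v$. The distance between distinct jobs $v$ and $v'$ is $p_v+p_{v'}$ if they share a family. It is $p_v+s_f+s_{f'}+p_{v'}$ if they lie in different families $f$ and $f'$.

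An order of the vertices is also a schedule, with a setup at the start and at each change of family. By induction along the order, a job $v$ of family $f$ with completion time $C_v$ has latency $2C_v-s_f-p_v$. The total latency is thus twice the cost of the schedule minus a constant.
\end{proof}

\subsection{Hardness of Approximation}
\label{sec:approx}

Enlarging $X$ widens the gap in Theorem~\ref{thm:sound}.

\begin{theorem}
Consider instances with unit setups and lengths in $\{1,2,3\}$. For each fixed $\varepsilon>0$, it is $\np$-hard to find a schedule of cost at most $\opt+n^{1-\varepsilon}$. Unless $\mathsf P=\np$, these instances have no fully polynomial-time approximation scheme.
\end{theorem}
\begin{proof}
Take $X=M^2(8M/\delta)^{\lceil1/\varepsilon\rceil}$, which is polynomial in $m$ and $T$. Since $X\le n\le2MX^2$, we have $n^\varepsilon>8M/\delta$, and so
\[
n^{1-\varepsilon}<\frac{\delta n}{8M}\le\frac{\delta X^2}{4}.
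\]
By Theorems~\ref{thm:complete} and~\ref{thm:sound}, a schedule within this additive error decides $\mathcal P$. Lemma~\ref{lem:shift} preserves additive errors.

For the second claim, every schedule has integer cost at most $4n^2$. An approximation with relative error $1/(5n^2)$ would therefore be exact.
\end{proof}

\section{Varying the Rules of Family Scheduling}

\subsection{Batch Availability}

Under \emph{batch availability}, all jobs of a batch are complete at the moment when the batch ends.

\begin{theorem}
\family{} is $\np$-complete under batch availability, even with unit setups and lengths in $\{0,1,2\}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:smith} holds with internal cost $P(b)W(b)$. Use the construction of Section~\ref{sec:reduction}, but set $y_f=\lfloor(\lambda_f+a_f)X/M\rfloor$. Since $|\lambda_f+a_f|\le A+a_f/2$, the bound \eqref{eq:y} still holds.

The exchanges of Section~\ref{sec:soundness} remain valid. In Lemma~\ref{lem:tidy}, moving a zero-length job lengthens no batch. In Lemma~\ref{lem:late}, each number job is still delayed by at most $AX$. In Lemma~\ref{lem:early}, the batch $b'$ ends at the same time as before.

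Splitting $f$ now changes the total internal cost by $-a_fX(X-y_f)$. The increase in the price cancels the term $-a_fX^2$. The remaining terms $a_fXy_f$ sum to at most $2A^2X^2/M$ in absolute value. Inequality \eqref{eq:total} in Appendix~\ref{app:cost} leaves room for this additional error. Hence Lemma~\ref{lem:cost} holds, with $K_0$ computed in the new model, and completeness and soundness follow.
\end{proof}

\subsection{Several Machines}

\begin{theorem}
For every fixed $k\ge1$, \family{} on $k$ identical machines is strongly $\np$-complete.
\end{theorem}
\begin{proof}
Take an instance from Theorem~\ref{thm:main} with budget $K$, where we may assume $0\le K\le4n^2$. Add $k-1$ families, each with setup time $K+1$ and with $K+1$ jobs of length $0$. The new budget is $K+(k-1)(K+1)^2$. A solution of the original instance extends by giving each added family its own machine.

Conversely, consider a schedule within the new budget. No added job finishes before time $K+1$, so the original jobs cost at most $K$ in total. In particular, none of them follows an added batch on its machine. If the original jobs used two or more machines, then at most $k-2$ machines would begin with an added batch. All jobs of some added family would then finish at time $K+2$ or later, which exceeds the budget. So the original jobs run on one machine, at cost at most $K$.
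\end{proof}

\section{Conclusion and Future Work}

Total completion time with family setups is hard even when every setup time and job length is at most three. With a single job length the problem is easy: Lemma~\ref{lem:shift} reduces that length to zero, after which each family forms one batch and Smith's rule applies. One case lies in between.
\begin{itemize}
\item Is the problem hard with unit setups and only two job lengths?
\end{itemize}
Our unweighted instances need large families, because they record numbers by repetition.
\begin{itemize}
\item Does the unweighted problem become tractable when each family has a bounded number of jobs?
\end{itemize}
Finally, the tail contains most of our jobs, and this limits the additive gap that we obtain.
\begin{itemize}
\item With unit setups and lengths in $\{1,2,3\}$, the optimum is $\Theta(n^2)$. Can an additive error of $O(n)$ be achieved in polynomial time?
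\end{itemize}

\appendix
\section{The Cost of a Standard Schedule}
\label{app:cost}

\noindent\textbf{Lemma~\ref{lem:cost}.}
\emph{For every $S\subseteq F$, we have $\bigl|\cost(S)-K_0-\frac12X^2(E(S)-E^*)\bigr|\le\delta X^2/8$.}

\begin{proof}
Let $q=|F|$ and $\eta=X^2/M$. Since every $a_f\ge2$, we have $q\le A/2$. Since $X\ge M^2$, we have $X\le B\le\eta$. We divide the terms of Lemma~\ref{lem:smith} into five groups.

\begin{enumerate}
\item \textbf{Internal costs.} Each initiator job finishes one unit after its batch starts, whether or not its family is split. The initiator takes no time, so it does not affect the internal cost of the fillers. This group is independent of $S$.

\item \textbf{Pairs containing no number batch.} These are independent of $S$.

\item \textbf{Pairs containing exactly one number batch.} Against the barrier and the tail, a number batch of duration $P$ and size $W$ contributes
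\[
B\min(2P,W)+R\min(P,3W)=B\min(2P,W)+RP .
\]
A main batch has $W\le2P$ by Fact~\ref{fact:sizes}, so it contributes $BW+RP$. A separate initiator has $P=1$ and $W\ge X/2\ge2$, so it contributes $2B+R$. Splitting $f$ leaves the duration of its main batch unchanged and lowers its size by $X-y_f$. It therefore adds
\[
2B+R-B(X-y_f)=By_f .
\]
By \eqref{eq:price}, $|By_f-\lambda_fX^2|\le B\le\eta$. So this group is within $q\eta$ of a constant plus $X^2\sum_{f\in S}\lambda_f$.

\item \textbf{Pairs of number batches containing a separate initiator.} A separate initiator has duration $1$, so each pair containing it contributes at most the size of the other batch. There are at most $q$ separate initiators and at most $2AX$ number jobs. This group lies between $0$ and $2qAX\le2qA\eta$.

\item \textbf{Pairs of main batches.} The main batch of $f$ has duration and size
\[
P_f=a_fX+1,\qquad W_f=a_f\rho_fX-e_f,
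\]
where $e_f=0$ if $f\in S$ and $e_f=y_f$ otherwise. By \eqref{eq:y} and Fact~\ref{fact:sizes},
\[
\bigl|P_fW_{f'}-a_fa_{f'}\rho_{f'}X^2\bigr|
=\bigl|W_{f'}-a_fXe_{f'}\bigr|
\le2AX+2A^2\eta\le4A^2\eta .
\]
The same bound holds with $f$ and $f'$ exchanged, and hence also for the minimum of the two products. There are at most $q^2/2$ pairs, so this group is within $2q^2A^2\eta$ of $X^2\Phi(S)$.
\end{enumerate}

Add the five groups and apply Lemma~\ref{lem:square}. There is a number $\kappa$, independent of $S$, such that
\begin{equation}\label{eq:total}
\bigl|\cost(S)-\kappa-\tfrac12X^2E(S)\bigr|
\le\Bigl(\frac A2+A^2+\frac{A^4}{2}\Bigr)\eta
\le(A^4-2A^2)\,\eta ,
\end{equation}
where the last step uses $A\ge7$. In particular, the left side is at most $A^4\eta=\delta X^2/16$. Applying this bound to both $S$ and $\emptyset$ gives
\[
\Bigl|\cost(S)-\cost(\emptyset)-\tfrac12X^2\bigl(E(S)-E(\emptyset)\bigr)\Bigr|\le\delta X^2/8 .
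\]
By the definition of $K_0$, this is the claimed inequality.
\end{proof}

\end{document}
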